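\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\OP}{\mathit{OP}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}

\title{Words that Reduce the Rank of Mappings on a Finite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an alphabet of $t$ letters there is a word of length $t^{n+o(n)}$ which
attains the least possible rank whenever the letters are replaced by mappings
on $n$ points, and the shortest $k$-collapsing words have length
$t^{\Theta(k)}$. Earlier constructions had exponents quadratic in $n$ and $k$.
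Exponential length is needed even for orientation-preserving mappings.
\end{abstract}

\maketitle

% ===============================================================
\section{Introduction and preliminary concepts}
% ===============================================================

Background on semigroups may be found in \cite{Howie} and on words in
\cite{Lothaire}. Throughout, $X$ is a finite non-empty set, mappings are
written on the right, and $T_n$ is the monoid of all mappings on $n$ points.
We fix an alphabet $A$ of $t\ge2$ letters and write $|w|$ for the length of a
word $w$. An \emph{action} on $X$ assigns a mapping on $X$ to each letter, and
hence, by composition, to each word. The \emph{rank} of $w$ is $r(w)=|Xw|$.
The points of $H(w)=X\setminus Xw$ are the \emph{holes} of $w$, and their
number $\df(w)$ is its \emph{deficiency}. The sets $xw^{-1}$ $(x\in Xw)$ are
the \emph{kernel classes} of $w$, and $K(w)$ is the union of those with more
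than one point. In a given action, $r_*$ is the minimum rank of a word and
$d^*=|X|-r_*$ is the maximum deficiency. In a \emph{random word} the letters
are chosen independently and uniformly. Logarithms are to base $2$, and all
implied constants are absolute; in particular they do not depend on $t$.

Catarino and Higgins \cite{CH} studied the monoid $\OP_n$ of mappings that
preserve the orientation of an $n$-cycle. They showed that in $\OP_n$, as in
$T_n$, two mappings generate the same ideal exactly when they have the same
rank. Given some mappings, it is natural to look for a short product of them
which lies as low as possible in this chain of ideals. If the product may
depend on the mappings, we are led to the problem of \v{C}ern\'y
\cite{Cerny}. Its conjecturally extremal series lies in $\OP_n$, and for
mappings in $\OP_n$ it was solved by Eppstein \cite{Eppstein}.

Sauer and Stone \cite{SS} considered products which do not depend on the
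mappings. Let $\mu(n,t)$ be the least length of a word which has rank $r_*$ in
every action on $n$ points. Such a word represents an element of the minimal
ideal in every $t$-generated submonoid of $T_n$. A word is
\emph{$k$-collapsing} if it has deficiency at least $k$ in every action with
$d^*\ge k$, however large $X$ may be. Let $c(k,t)$ be the least length of a
$k$-collapsing word. Sauer and Stone proved that these words exist, by a
construction of doubly exponential length. Margolis, Pin and Volkov \cite{MPV}
obtained
\[
t^{n-1}\le\mu(n,t)=O_n\bigl(t^{(n^2-n)/2}\bigr),
\]
where this one constant depends on $n$, and a corresponding bound for $c(k,t)$
with exponent quadratic in $k$. To our knowledge the gap between a linear and a
quadratic exponent has remained open in both cases. For the theory of these
words see \cite{ACV} and the survey \cite{APV}, and for their use in
constructing identities of $T_n$ see \cite{PSSSV}. Our purpose is to close the
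gap by proving that
\[
t^{n-1}\le\mu(n,t)\le t^{n}\,2^{O(\log^3n)}
\qquad\text{and}\qquad
t^{k}\le c(k,t)\le t^{O(k)}.
\]

In Section~2 we show that a random word of length $t^{n+o(n)}$ is likely to
have minimum rank in any action on $n$ points, and deduce the bound on
$\mu(n,t)$ (Theorem~\ref{thm:mu}). Actions in which random words take
exponentially long to do this were studied by Gusev \cite{Gusev}. In Section~3
we follow the holes of a word, and show that a random word of length
$t^{O(k)}$ is likely to reach deficiency $k$ in any action where this is
possible. In Section~4 we construct one word which does so in all actions at
once (Theorem~\ref{thm:collapse}). In Section~5 we return to $\OP_n$ and show
that the exponent is already linear there.

We begin with some facts about a fixed action. Part (c) of the first lemma is
the observation behind the use of avoiding words by Szyku{\l}a \cite{Szykula}.

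\begin{lemma}\label{lem:basic}
Let $v$ and $w$ be words.
\begin{enumerate}
\item[(a)] $H(w)\subseteq H(vw)$, and each kernel class of $vw$ is a union of
kernel classes of $v$. Hence $K(v)\subseteq K(vw)$, and the deficiency of a
word is at least that of each of its factors.
\item[(b)] $|K(w)|\le2\df(w)$.
\item[(c)] If $H(v)\not\subseteq K(w)$ then $\df(vw)>\df(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. A kernel class with $s\ge2$ points contributes
$s-1\ge s/2$ to the deficiency, which gives (b). If
$z\in H(v)\setminus K(w)$ then $zw$ lies in $Xw$ but not in $Xvw$, which gives
(c).
\end{proof}

The next three lemmas are forms of an argument from linear algebra which goes
back to Pin \cite{Pin}. Words act linearly on $\mathbb{R}^X$ by
$e_xw=e_{xw}$, where $e_x$ is the unit vector at $x$. For $S\subseteq X$ put
$e_S=\sum_{x\in S}e_x$. A linear combination is \emph{affine} if its
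coefficients add up to $1$.

\begin{lemma}\label{lem:span}
Let $\emptyset\ne S\subseteq X$, and let $q$ be the dimension of the space
spanned by the vectors $e_Su$, as $u$ ranges over all words. There is a set $V$
of $q$ words, each of length less than $q$, such that every $e_Su$ is an affine
combination of the vectors $e_Sv$ $(v\in V)$.
\end{lemma}

\begin{proof}
Let $E_j$ be spanned by the $e_Su$ with $|u|\le j$. If $E_j=E_{j+1}$ then $E_j$
is invariant under each letter, and so contains every $e_Su$. Since
$\dim E_0=1$, the space $E_{q-1}$ contains every $e_Su$, and we choose a basis
among its spanning vectors. The coordinates of each $e_Su$ add up to $|S|$, so
the resulting combinations are affine.
\end{proof}

\begin{lemma}\label{lem:test}
Let $|X|\le n$ and let $S\subseteq X$ with $|S|>r_*$. There is a set $V$ of at
most $n$ words, each of length less than $n$, such that for every word $g$ with
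$r(g)\le|S|$ some $v\in V$ satisfies $|Svg|<|S|$.
\end{lemma}

\begin{proof}
Take $V$ from Lemma~\ref{lem:span}. Suppose that $r(g)\le|S|$ and
$|Svg|=|S|$ for all $v\in V$. Then $r(g)=|S|$ and $e_Svg=e_{Xg}$ for all
$v\in V$. Taking affine combinations we get $e_Sug=e_{Xg}$, and so $|Sug|=|S|$,
for every word $u$. This is false when $u$ has rank $r_*$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $g$ be a word of deficiency $d^*$. If $z$ is a hole of some word, then $z$
is a hole of $gv$ for some word $v$ with $|v|\le2d^*$.
\end{lemma}

\begin{proof}
Put $S=Xg$. Every word $u$ is injective on $S$, so $e_Su=e_{Xgu}$. By
Lemma~\ref{lem:basic}(c) the holes of every word lie in $K(g)$. Thus all the
vectors $e_Su$ are constant outside $K(g)$, and they span a space of dimension
at most $2d^*+1$. If $z\in H(u)$ then $z\in H(gu)$, so the $z$-coordinate of
$e_Su$ is $0$. By Lemma~\ref{lem:span}, the $z$-coordinate of $e_Sv$ cannot be
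$1$ for all $v$ with $|v|\le2d^*$.
\end{proof}

For completeness we recall the proof of the lower bounds \cite{SS}, \cite{MPV}.
Given a word $u=u_1\cdots u_k$, let $X=\{0,1,\dots,k\}$. Let every letter fix
$k$, and for $i<k$ let $ia$ be the length of the longest suffix of
$u_1\cdots u_ia$ which is a prefix of $u$. Then $0w=k$ exactly when $u$ is a
factor of $w$, and $Xu=\{k\}$. So $r_*=1$ and $d^*=k$, and every word of rank
$1$ has $u$ as a factor. As there are $t^k$ choices of $u$, we have:

\begin{proposition}\label{prop:lower}
$\mu(k+1,t)\ge t^k$ and $c(k,t)\ge t^k$ for all $k\ge1$. \qed
\end{proposition}

% ===============================================================
\section{Words of minimum rank}
% ===============================================================

In this section $n\ge2$, we consider an action on at most $n$ points, and we put
\[
\Lambda=nt^{n-1},\qquad s=\lceil\log n\rceil,\qquad J=5s(s+1).
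\]
We read an infinite random word, and measure time by the number of letters
read. For $S\subseteq X$, let $T(S)$ be the first time at which the image of
$S$ has fewer than $|S|$ points.

The following observation will be used for the action on points and for the
action on subsets. Suppose that from every position which can be reached, some
word of length less than $n$ leads into a given target set. Then each block of
$n-1$ letters finds the target with conditional probability at least
$t^{-(n-1)}$. Hence the expected time taken to find it is at most $\Lambda$.

Our first lemma shows that once a rank is attained with reasonable probability,
it is not much harder to go below it. The waiting time $\Lambda$ is added to
the length $L$ here, and does not multiply it.

\begin{lemma}\label{lem:drop}
Let $|S|>r_*$, and suppose that a random word $g$ of length $L$ has
$r(g)\le|S|$ with probability at least $p>0$. Then
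$\EE\,T(S)\le n(\Lambda+L)/p$.
\end{lemma}

\begin{proof}
Call a set $S'$ with $|S'|\le|S|$ \emph{ripe} if $\PP(|S'g|<|S|)\ge p/n$. If
$|S'|<|S|$ then $S'$ is ripe. If $|S'|=|S|$, apply Lemma~\ref{lem:test} to
$S'$. One of the at most $n$ words $v\in V$ must serve for a set of words $g$ of
probability at least $p/n$, and then $S'v$ is ripe.

Now proceed in rounds. In each round we wait until the image of $S$ is ripe,
and then read $L$ more letters. Given the past, a round has expected length at
most $\Lambda+L$, and it ends with fewer than $|S|$ points with probability at
least $p/n$. The bound follows.
\end{proof}

Each use of this lemma multiplies the length by a power of $n$, so we cannot
afford to use it for every rank. We shall show that $J$ uses are enough.

An action is \emph{transitive} if each point can be mapped to each other point
by some word. Until Proposition~\ref{prop:transitive} has been proved we assume
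that the action is transitive. Let $\pi$ be the stationary distribution of the
Markov chain in which a point is moved by a random letter. As in Friedman
\cite{Friedman}, we regard $\pi(C)$ as the \emph{weight} of a set
$C\subseteq X$. Let $\tau(w)$ be the greatest weight of a kernel class of $w$.
Then $1/n\le\tau(w)\le1$, and $\tau(w)\le\tau(wu)$ for every word $u$.

\begin{lemma}\label{lem:mix}
Choose a length uniformly from $\{0,\dots,M-1\}$, and let $v$ be a random word
of that length. Then $|\PP(xv\in C)-\pi(C)|\le2\Lambda/M$ for all $x\in X$ and
$C\subseteq X$.
\end{lemma}

\begin{proof}
Fix $y\in X$. Start the chain at $x$ and let $\sigma$ be the first time it
visits $y$, so that $\EE\,\sigma\le\Lambda$. Now $\PP(xv\in C)$ is the expected
proportion of the times in $[0,M)$ at which the chain is in $C$. By the strong
Markov property, $\PP(yv\in C)$ is the corresponding expectation for
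$[\sigma,\sigma+M)$. The two proportions differ by at most $\sigma/M$, whence
\[
|\PP(xv\in C)-\PP(yv\in C)|\le\Lambda/M\qquad(x\in X).
\]
Since $\pi(C)=\sum_x\pi(x)\PP(xv\in C)$, the number $\pi(C)$ is also within
$\Lambda/M$ of $\PP(yv\in C)$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\theta\ge1/n$, and suppose that a random word $g$ of length $L$ has
$\tau(g)\ge\theta$ with probability at least $p>0$. If
$|S|\ge\theta^{-1}+\frac12$ then
\[
\EE\,T(S)\le4n^2(8n^2\Lambda+L)/p.
\]
\end{lemma}

\begin{proof}
Put $M=8n^2\Lambda$ and choose $v$ as in Lemma~\ref{lem:mix}, independently of
$g$. Condition on a word $g$ which has a kernel class $C$ of weight at least
$\theta$, and let $\xi$ be the number of $x\in S$ with $xv\in C$. Then
\[
\EE\,\xi\ge|S|\theta-\frac{|S|}{4n^2}\ge1+\frac1{2n}-\frac1{4n}=1+\frac1{4n}.
\]
As $\xi\le n$, it follows that $\PP(\xi\ge2)\ge1/(4n^2)$. When $\xi\ge2$ we
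have $|Svg|<|S|$. Given its length, which is less than $M+L$, the word $vg$ is a
random word. Hence a random word of length $M+L$ fails to be injective on $S$
with probability at least $p/(4n^2)$. The same holds for every set of size
$|S|$, so we may apply this to successive blocks of $M+L$ letters.
\end{proof}

Thus a heavy kernel class forces the rank down. The next lemma supplies the
converse: if the rank keeps falling, then heavy classes must appear quickly.

\begin{lemma}\label{lem:chain}
Let $w_0,w_1,\dots,w_J$ be words, each a prefix of the next, such that
\[
r(w_{j+1})<\tau(w_j)^{-1}+\tfrac12\qquad(0\le j<J).
\]
Then $r(w_{j+1})=r(w_j)$ for some $j<J$.
\end{lemma}

\begin{proof}
Write $r_j=r(w_j)$, $\tau_j=\tau(w_j)$ and $\delta_j=r_j-r_{j+1}$, and suppose
that $\delta_j\ge1$ for all $j<J$. Let $j+2\le J$. A kernel class of $w_{j+2}$
is either a class of $w_j$ or a union of two or more such classes, and at most
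$\delta_j+\delta_{j+1}$ are of the second kind. Adding up the weights gives
\[
1\le r_{j+2}\tau_j+(\delta_j+\delta_{j+1})(\tau_{j+2}-\tau_j).
\]
On the other hand
$\tau_j^{-1}>r_{j+1}-\frac12\ge r_{j+2}+\frac12\delta_{j+1}$. Therefore
\[
\frac{\tau_{j+2}}{\tau_j}-1>\frac{\delta_{j+1}}{2(\delta_j+\delta_{j+1})},
\]
and so $\tau_{j+2}>\frac76\tau_j$ whenever $\delta_{j+1}>\frac12\delta_j$.

Since $1\le\delta_j<2^s$ for all $j$, we cannot have
$\delta_{j+1}\le\frac12\delta_j$ for $s$ consecutive values of $j$. The sequence
$(\tau_j)$ is non-decreasing, so $\tau_{i+s+1}>\frac76\tau_i$ whenever
$i+s+1\le J$. As $(7/6)^5>2$, we obtain
\[
\tau_J>(7/6)^{5s}\,\tau_0>2^s/n\ge1,
\]
which is impossible.
\end{proof}

Put $p=1/(8J)$ and $\rho=1+36n^5/p^2$, and let $L_j=\Lambda\rho^j$. Note that
$L_J\le t^{n-1}2^{O(\log^3n)}$.

\begin{proposition}\label{prop:transitive}
In a transitive action on at most $n$ points, a random word of length $L_J$ has
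rank $r_*$ with probability at least $\frac12$.
\end{proposition}

\begin{proof}
Let $w_j$ be the prefix of length $L_j$ of the random word. We claim that, for
each $j<J$, the following both hold with probability at least $1-4p$:
\begin{enumerate}
\item[(i)] $r(w_j)=r_*$ or $r(w_{j+1})<r(w_j)$;
\item[(ii)] $r(w_{j+1})<\tau(w_j)^{-1}+\frac12$.
\end{enumerate}
Let $g$ be an independent random word of length $L_j$. Call a value of $w_j$
\emph{ordinary} if, with this value fixed,
\[
\PP\bigl(r(g)\le r(w_j)\bigr)\ge p\qquad\text{and}\qquad
\PP\bigl(\tau(g)\ge\tau(w_j)\bigr)\ge p.
\]
If a real random variable $\xi$ has distribution function $F$ then
$\PP(F(\xi)<p)\le p$. Applying this to $r(w_j)$ and to $-\tau(w_j)$, we see that
$w_j$ is ordinary with probability at least $1-2p$.

Condition on an ordinary value of $w_j$, and follow the set $S=Xw_j$ through the
remaining letters. If $|S|>r_*$ then, by Lemma~\ref{lem:drop}, the expected time
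until its size falls is at most $2nL_j/p$. By at most $n$ applications of
Lemma~\ref{lem:weight} with $\theta=\tau(w_j)$, the expected time until its size
is less than $\tau(w_j)^{-1}+\frac12$ is at most $36n^5L_j/p$. Since
$L_{j+1}-L_j=36n^5L_j/p^2$, Markov's inequality shows that each of (i) and (ii)
fails with conditional probability at most $p$. This proves the claim.

Hence, with probability at least $1-4pJ=\frac12$, (i) and (ii) hold for all
$j<J$. Lemma~\ref{lem:chain} then gives $j$ with $r(w_{j+1})=r(w_j)$, and by (i)
this rank is $r_*$.
\end{proof}

We now remove the assumption of transitivity.

\begin{theorem}\label{thm:random-n}
There is an absolute constant $C$ such that, in any action on at most $n$
points, a random word of length at least $t^{n-1}2^{C\log^3n}$ has rank $r_*$
with probability at least $\frac12$.
\end{theorem}

\begin{proof}
Let $X_1,\dots,X_h$ be the minimal non-empty invariant subsets of $X$. They are
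disjoint and the action on each is transitive. Let $r_i$ be the minimum rank on
$X_i$, so that $r_*\ge r_1+\cdots+r_h$.

Every point can be mapped into $X_1\cup\cdots\cup X_h$ by a word of length less
than $n$. By Markov's inequality, a random word $u$ of length $4n\Lambda$ fails
to do this for a given point with probability at most $1/(4n)$. Let $v$ be a
random word of length $(s+2)L_J$. By Proposition~\ref{prop:transitive}, applied
to $s+2$ disjoint factors, $v$ fails to have rank $r_i$ on $X_i$ with
probability at most $2^{-s-2}\le1/(4n)$. So with probability at least $\frac12$
none of these failures occurs, and then $r(uv)\le r_1+\cdots+r_h$. Further
letters cannot increase the rank.
\end{proof}

\begin{theorem}\label{thm:mu}
For all $n\ge2$ and $t\ge2$,
\[
t^{n-1}\le\mu(n,t)\le t^{n}\,2^{O(\log^3n)}.
\]
\end{theorem}

\begin{proof}
The lower bound is in Proposition~\ref{prop:lower}. Multiply together
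$\lfloor tn\log n\rfloor+1$ independent random words of the length given by
Theorem~\ref{thm:random-n}. In a given action the product fails to have rank
$r_*$ with probability less than $n^{-tn}$. There are $n^{tn}$ actions on a set
of $n$ points, so some value of the product succeeds in all of them.
\end{proof}

% ===============================================================
\section{The holes of a random word}
% ===============================================================

From now on the size of $X$ is unrestricted. Let $Y\subseteq X$. We say that a
word \emph{escapes} from $Y$ if one of its prefixes, possibly the whole word,
has a hole outside $Y$. Until this happens the points outside $Y$ are all
occupied, and we show that they may be replaced by a set hardly larger than $Y$.

\begin{lemma}\label{lem:model}
Suppose that no letter escapes from $Y$. Then there is an action on a set
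$Y\cup Z$, where $Z$ is disjoint from $Y$ and $|Z|=|Y|+1$, such that
\begin{enumerate}
\item[(a)] the same words escape from $Y$ in the two actions;
\item[(b)] a word which does not escape from $Y$ has the same holes in the two
actions.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $O=X\setminus Y$ and fix a letter $a$. In the given action let
\[
B=Y\cap Oa,\qquad F=O\setminus Oa.
\]
The set $Oa$ is the disjoint union of $B$ and $O\setminus F$, and
$|Oa|\le|O|$, so $|B|\le|F|$. Also $F\subseteq Ya$, because $a$ has no hole in
$O$, and so $|F|\le|Y|$. Choose an injection $\iota\colon F\to Z$ and put
$Z_0=Z\setminus F\iota$. Then $Z_0$ is non-empty and $|B\cup Z_0|\le|Z|$.

In the new action, let $a$ map $Z$ onto $B\cup Z_0$ in any way. For $y\in Y$ let
the new image of $y$ be $ya$ if $ya\in Y$, be $(ya)\iota$ if $ya\in F$, and be
any point of $Z_0$ otherwise. Here $ya$ refers to the given action.

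Suppose that a word $w$ has the same set of holes $H\subseteq Y$ in both
actions, as the empty word does. Its ranges are then $(Y\setminus H)\cup O$ and
$(Y\setminus H)\cup Z$. Let $D$ be the set $(Y\setminus H)a$ in the given
action. In both actions the range of $wa$ meets $Y$ in $B\cup(D\cap Y)$. The
holes of $wa$ outside $Y$ form the set $F\setminus D$ in the given action, and
the set $(F\setminus D)\iota$ in the new one. Hence either $wa$ has a hole
outside $Y$ in both actions, or it has the same holes in both, all lying in $Y$.
The lemma follows by induction on length.
\end{proof}

We call the new action the \emph{model} on $Y$.

Fix $k\ge1$ and put $n=4k+1$. Let $\ell_0\le t^{O(k)}$ be a length for which the
conclusion of Theorem~\ref{thm:random-n} holds, and let
\[
\ell=\ell_0+2n,\qquad q=\frac{t^{-2n}}{2\ell}.
\]

\begin{lemma}\label{lem:escape}
Let $|Y|\le2k$ and let $v$ be a random word of length $\ell$.
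\begin{enumerate}
\item[(a)] If no word escapes from $Y$, then $\df(v)=d^*$ with probability at
least $\frac12$.
\item[(b)] If some word escapes from $Y$, then $H(v)\not\subseteq Y$ with
probability at least $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a letter $a$ escapes from $Y$, then $H(v)\not\subseteq Y$ whenever $v$ ends
in $a$, and this has probability $1/t\ge q$. Otherwise we may form the model on
$Y$, which has at most $n$ points.

In case (a) each word has the same deficiency in the model as in the given
action, and Theorem~\ref{thm:random-n} applies.

In case (b) some word has a hole in $Z$ in the model. With probability at least
$\frac12$, the prefix $g$ of $v$ of length $\ell_0$ has maximum deficiency in
the model. By Lemma~\ref{lem:avoid} there is then a word $u$ with $|u|\le2n$
such that $gu$ has a hole in $Z$. Thus $v$ escapes from $Y$ with probability at
least $\frac12t^{-2n}$, in the model and therefore in the given action. It
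follows that for some $i$ with $1\le i\le\ell$, the prefix of $v$ of length $i$
has a hole outside $Y$ with probability at least $q$. The suffix of $v$ of
length $i$ has the same distribution as this prefix, and its holes are holes of
$v$.
\end{proof}

\begin{theorem}\label{thm:random-k}
There is an absolute constant $C$ such that, in any action on a finite set, a
random word of length at least $t^{Ck}$ has deficiency at least $\min(k,d^*)$
with probability at least $\frac12$.
\end{theorem}

\begin{proof}
Let $w$ be any word with $\df(w)<\min(k,d^*)$, and apply
Lemma~\ref{lem:escape} with $Y=K(w)$. In case (a) we have
$\df(vw)\ge\df(v)=d^*$ with probability at least $\frac12$. In case (b) we may
use Lemma~\ref{lem:basic}(c). In either case $\df(vw)>\df(w)$ with probability
at least $q$.

Start from the empty word, and repeatedly multiply on the left by independent
random words of length $\ell$. The expected number of factors needed to reach
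deficiency $\min(k,d^*)$ is at most $k/q$. By Markov's inequality, $2k/q$
factors suffice with probability at least $\frac12$. Their total length is
$2k\ell/q\le t^{O(k)}$.
\end{proof}

% ===============================================================
\section{Collapsing words}
% ===============================================================

The counting argument of Theorem~\ref{thm:mu} does not turn
Theorem~\ref{thm:random-k} into a $k$-collapsing word, since there are now
infinitely many actions to consider. We shall use it for those actions whose
holes stay in a set of bounded size. For the others we use a construction which
profits from the holes being able to move.

Given words $v_1,\dots,v_m$, let $w_0$ be the empty word and put
\[
w_i=w_{i-1}v_iw_{i-1}\qquad(1\le i\le m).
\]
We denote $w_m$ by $Z(v_1,\dots,v_m)$. This is the pattern of the Zimin words,
and a recursion with repeated copies of the previous word is also used in
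\cite{SS} and \cite{MPV}. Note that $w_m$ is a product of $2^m-1$ of the words
$v_i$.

\begin{lemma}\label{lem:zimin}
Suppose that $z_1,\dots,z_{3k}$ are distinct points with $z_i\in H(v_i)$ for
each $i$. Then $Z(v_1,\dots,v_{3k})$ has deficiency at least $k$.
\end{lemma}

\begin{proof}
Put $w=w_{3k}$. Each $w_i$ is a prefix of $w$, so $K(w_i)\subseteq K(w)$. If
$z_i\notin K(w)$ then $z_i\notin K(w_{i-1})$, and Lemma~\ref{lem:basic} gives
\[
\df(w_i)\ge\df(v_iw_{i-1})>\df(w_{i-1}).
\]
This can happen for at most $\df(w)$ values of $i$. There are at most $2\df(w)$
values of $i$ with $z_i\in K(w)$. Hence $3k\le3\df(w)$.
\end{proof}

A \emph{tree} is a finite set of words which contains every prefix of each of
its members. List the members of a tree of $m$ words by length, and then
lexicographically. For each member $u$ and each letter $a$, record whether $ua$
is in the tree. The resulting sequence of $tm$ answers, of which $m-1$ are
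positive, determines the tree. So the number of trees of $m$ words is at most
\[
\binom{tm}{m-1}\le\binom{tm}{m}\le(et)^m.
\]
We show next that a single escape from a suitable set provides all the words
required by Lemma~\ref{lem:zimin}, up to the choice of a tree.

\begin{lemma}\label{lem:tree}
Suppose that every letter has deficiency less than $k$. Then there is a set
$Y\subseteq X$ with $|Y|\le6k^2t$ and the following property. If $u$ escapes
from $Y$ but no proper prefix of $u$ does, then there are a tree
$\{p_1,\dots,p_{3k}\}$ and distinct points $z_1,\dots,z_{3k}$ with
$z_i\in H(up_i)$ for each $i$.
\end{lemma}

\begin{proof}
Call a point $z$ \emph{special} if $|za^{-1}|\ne1$ for some letter $a$. A letter
of deficiency $d$ has $d$ holes, and at most $d$ points have two or more
preimages under it. So there are fewer than $2kt$ special points. Draw an arrow
labelled $a$ from $y$ to $ya$ whenever $y$ is the only preimage of $ya$ under
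$a$. Observe that if there is such an arrow and $y\in H(w)$, then
$ya\in H(wa)$.

Let $R(z)$ be the set of points, including $z$, which can be reached from $z$ by
following arrows. Let $Y$ be the union of the sets $R(z)$ for which $z$ is
special and $|R(z)|<3k$. Then $|Y|\le6k^2t$, and no arrow leaves $Y$.

Let $u$ be as in the statement, and write $u=u'a$ with $a\in A$. Then
$H(u')\subseteq Y$, and there is a point $z\in H(u)\setminus Y$. We have
$za^{-1}\subseteq H(u')\subseteq Y$. If $za^{-1}$ consisted of one point, there
would be an arrow from $Y$ to $z$. Hence $z$ is special, and since $z\notin Y$
it follows that $|R(z)|\ge3k$.

Begin with $z_1=z$ and with $p_1$ empty. Suppose that $i<3k$ and that
$z_1,\dots,z_i$ have been chosen. They do not exhaust $R(z)$, so there is an
arrow from some $z_j$ $(j\le i)$ to a new point $z_{i+1}$. Put $p_{i+1}=p_jb$,
where $b$ is the label of this arrow. The words $p_i$ form a tree, and
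$z_i\in H(up_i)$ by the observation above.
\end{proof}

Put $N=12k^2t+1$, so that the model on such a set $Y$ has at most $N$ points.

\begin{lemma}\label{lem:U}
There is a word $U$ of length at most $t^{O(k)}$ which has deficiency at least
$\min(k,d^*)$ in every action on at most $N$ points.
\end{lemma}

\begin{proof}
Up to renaming the points there are at most $N^{tN+1}$ such actions. Multiply
together $\lfloor(tN+1)\log N\rfloor+1$ independent random words of the length
given by Theorem~\ref{thm:random-k}. With positive probability the product
succeeds in all these actions. The number of factors is bounded by a polynomial
in $k$ and $t$, and so by $t^{O(k)}$.
\end{proof}

We can now determine the order of growth of the shortest collapsing words.

\begin{theorem}\label{thm:collapse}
There is an absolute constant $C$ such that, for all $k\ge1$ and $t\ge2$,
\[
t^k\le c(k,t)\le t^{Ck}.
\]
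\end{theorem}

\begin{proof}
The lower bound is in Proposition~\ref{prop:lower}. Let $U$ be the word of
Lemma~\ref{lem:U}. Let $\cU$ consist of the letters, together with all prefixes
of the words $Uv$ with $|v|\le2k$. Let $W$ be the product, in any order, of the
letters, the word $U$, and all the words
\[
Z(up_1,\dots,up_{3k}),
\]
where $u\in\cU$ and $\{p_1,\dots,p_{3k}\}$ is a tree. Each tree is listed in
just one order; the order has no effect on the hypothesis of
Lemma~\ref{lem:zimin}. Since $|\cU|\le t+|U|+t^{2k+1}$, we have
\[
|W|\le t+|U|+|\cU|\,(et)^{3k}\,2^{3k}\,(|U|+5k)\le t^{O(k)}.
\]

Consider any action with $d^*\ge k$. We must find a factor of $W$ with
deficiency at least $k$. We may assume that $U$ and all the letters have
deficiency less than $k$. Let $Y$ be given by Lemma~\ref{lem:tree}.

We claim that some member of $\cU$ escapes from $Y$. We may suppose that neither
$U$ nor any letter does so, and form the model on $Y$. By
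Lemma~\ref{lem:model}(b), $U$ has deficiency less than $k$ in the model. By the
choice of $U$, it therefore has maximum deficiency there. Thus no word has
deficiency $k$ or more in the model. Some word does have such a deficiency in
the given action, and by Lemma~\ref{lem:model} this word escapes from $Y$ in
both actions. So in the model some word has a hole in $Z$. By
Lemma~\ref{lem:avoid}, the same is true of $Uv$ for some $v$ with $|v|\le2k$.
Then $Uv$ escapes from $Y$ in both actions, and the claim is proved.

The set $\cU$ is closed under taking prefixes, so it contains a word $u$ which
escapes from $Y$ although no proper prefix of $u$ does. By
Lemmas~\ref{lem:tree} and~\ref{lem:zimin}, one of the factors
$Z(up_1,\dots,up_{3k})$ of $W$ has deficiency at least $k$. Hence $W$ is
$k$-collapsing.
\end{proof}

\begin{remark}
We have not tried to make the constant in Theorem~\ref{thm:collapse} small, and
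we do not know whether $c(k,t)=t^{k+o(k)}$, as Theorem~\ref{thm:mu} might
suggest. The words in both theorems can be found by a finite search, but our
proofs do not give an efficient way of writing them down.
\end{remark}

% ===============================================================
\section{Orientation-preserving mappings}
% ===============================================================

Let $X$ be a chain $x_1<x_2<\cdots<x_n$. A mapping $\alpha$ on $X$ belongs to
$\OP_n$ if some cyclic shift of $(x_1\alpha,\dots,x_n\alpha)$ is non-decreasing
\cite{CH}. The actions used for Proposition~\ref{prop:lower} need not preserve
orientation. We give a replacement which does, at the cost of doubling the
number of points.

Fix an order on $A$. A \emph{Lyndon word} is a non-empty word which is
lexicographically smaller than each of its proper non-empty suffixes. The number
of Lyndon words of length $h$ is $\frac1h\sum_{d\mid h}\mathrm{m}(d)\,t^{h/d}$,
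where $\mathrm{m}$ is the M\"obius function \cite{Lothaire}, and this is at
least $t^h/(2h)$.

Let $u=u_1\cdots u_h$ be a Lyndon word with $h\ge2$. Adjoin two symbols to $A$:
a symbol $\#_0$ greater than every letter, and a symbol $\#_1$ less than every
letter. Let $X$ be the set of pairs $(i,\varepsilon)$ with $0\le i<h$ and
$\varepsilon\in\{0,1\}$. We order $X$ by putting the points with
$\varepsilon=0$ first. Within each half we use the lexicographic order of the
words
\[
u_{i+1}\cdots u_h\,\#_\varepsilon,
\]
much as in the Burrows--Wheeler transform. No proper non-empty suffix of $u$ is
a prefix of $u$, so a comparison of $u$ with such a suffix is decided before
$\#_\varepsilon$ is reached. Hence $(0,\varepsilon)$ is the least point of its
half, and $u_1<u_h$. For $a\in A$ define
\[
(i,\varepsilon)a=
\begin{cases}
(0,\varepsilon)&\text{if }u_{i+1}<a,\\
(0,1-\varepsilon)&\text{if }u_{i+1}>a,\\
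(i+1,\varepsilon)&\text{if }u_{i+1}=a\text{ and }i<h-1,\\
(0,1)&\text{if }u_{i+1}=a\text{ and }i=h-1.
\end{cases}
\]
For example, let $a<b$ and $u=ab$, and number the four points in order. Then
\[
a=\begin{pmatrix}1&2&3&4\\2&3&4&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&2&3&4\\1&3&3&3\end{pmatrix}.
\]

\begin{lemma}\label{lem:lyndon}
In this action every letter lies in $\OP_{2h}$ and $r_*=1$. Every word of rank
$1$ has $u$ as a factor.
\end{lemma}

\begin{proof}
Fix a letter $a$ and list the images of the points in order. In each half the
points with $u_{i+1}<a$ come first, then those with $u_{i+1}=a$, and then those
with $u_{i+1}>a$. On the points with $u_{i+1}=a$ and $i<h-1$ the letter $a$
preserves the order, since it deletes a common first letter from the associated
words. If $u_h=a$, then $(h-1,0)$ comes last among the points of the first half
with $u_{i+1}=a$, while $(h-1,1)$ comes first among those of the second half.
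So the list consists of the following runs, any of which may be empty:
\begin{enumerate}
\item[(i)] copies of $(0,0)$;
\item[(ii)] an increasing sequence of points $(j,0)$ with $j>0$;
\item[(iii)] copies of $(0,1)$;
\item[(iv)] an increasing sequence of points $(j,1)$ with $j>0$;
\item[(v)] copies of $(0,0)$.
\end{enumerate}
Moving the last run to the front makes the list non-decreasing, so
$a\in\OP_{2h}$.

The letter $b=u_h$ fixes $(0,0)$ and $(0,1)$. At any other point it either
increases the first coordinate or resets it to $0$. Thus $b^h$ has range
$\{(0,0),(0,1)\}$. The word $u$ maps both of these points to $(0,1)$, so $b^hu$
has rank $1$.

Finally, let $w$ be a word without the factor $u$. By induction on $|w|$, it
maps $\{(0,0),(0,1)\}$ onto $\{(i,0),(i,1)\}$ for some $i$ such that
$u_1\cdots u_i$ is a suffix of $w$. Indeed the first three clauses of the
definition preserve this form, and the fourth could apply only on completing an
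occurrence of $u$. Hence $r(w)\ge2$.
\end{proof}

A word which has rank $1$ in all these actions must contain every Lyndon word of
length $h$. Together with Theorem~\ref{thm:mu}, this gives our last result.

\begin{theorem}
Let $n\ge4$ be even. The least length of a word which has minimum rank in every
action by $t$ members of $\OP_n$ lies between $t^{n/2}/n$ and
$t^{n}\,2^{O(\log^3n)}$. \qed
\end{theorem}

\end{document}
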